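\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,geometry,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{hyp}{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\dd}{\mathrm d}
\newcommand{\na}{\nabla}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\negl}{\mathrm{negl}}
\newcommand{\er}{\mathfrak e}

\title{The exact cooling condition and sharp rates for kinetic simulated annealing.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For Morse potentials, we prove that the kinetic Langevin annealing converges if and only if the Kramers escape rate from the deepest non-global well has an infinite integral in time. We also determine how fast the probability of failure decays. For slow schedules the decay is that of the Gibbs tail, and for the critical logarithmic schedule it involves the Eyring--Kramers prefactor.
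\end{abstract}

\section{Main result}

Let $U$ be a smooth function on $\R^d$, normalized by $\min U=0$. The kinetic simulated annealing looks for the zeros of $U$ by running
\begin{equation}\label{EqSDE}
\left\{\begin{array}{rcl}
\dd X_t&=&Y_t\,\dd t\\[4pt]
\dd Y_t&=&-\frac{\theta(\eps_t)}{\eps_t}\na U(X_t)\,\dd t-\gamma(\eps_t)Y_t\,\dd t+\sqrt{2\gamma(\eps_t)\theta(\eps_t)}\,\dd B_t .
\end{array}\right.
\end{equation}
Here $B$ is a Brownian motion and $\eps_t=1/\beta_t$ is the cooling schedule. The variance $\theta$ and the friction $\gamma$ are functions of the temperature. If $\eps$ is frozen, the invariant density is proportional to $\exp(-U(x)/\eps-|y|^2/(2\theta))$. The equation studied by Monmarch\'e in \cite{Mon18} corresponds to $\gamma=1/\theta$. We call \emph{standard case} the choice $\theta(\eps)=\eps$ with a constant $\gamma$. We write
\[p_t(\delta)=\Pb\left(U(X_t)>\delta\right),\]
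and say that the annealing \emph{converges} if $p_t(\delta)\to0$ for every $\delta>0$.

The \emph{depth} of a local minimum $x$ is the infimum of $\max U-U(x)$ over the paths from $x$ to $\{U<U(x)\}$. It is infinite for a global minimum. The critical depth $E_*$ is the largest depth of a non-global minimum. For $\eps_t=E/\ln t$ and, say, a unique global minimum, the following is known.
\begin{itemize}
\item If $E>E_*$, then by \cite[Theorem 1]{Mon18}
\begin{equation}\label{EqOld}
p_t(\delta)\leq t^{-\min\left(\delta,\frac{E-E_*}2\right)/E+o(1)} .
\end{equation}
He, Tan and Wu \cite{HTW} obtain the same exponent in the standard case, as do \cite{CKP,WZ3} for dynamics of higher order.
\item For $\theta(\eps)=\eps$, Journel and Monmarch\'e \cite{JM} prove convergence when $E>E_*$ and failure when $E<E_*$, under mild conditions at infinity and without a rate.
\end{itemize}
These results leave open the case $E=E_*$, the case of irregular schedules, and the sharpness of \eqref{EqOld}, whose exponent vanishes as $E$ decreases to $E_*$. On a finite set, the first two questions are settled by Hajek's criterion \cite{Hajek}: a monotone schedule succeeds if and only if $\sum_n e^{-E_*/\eps_n}=\infty$. We address all three for \eqref{EqSDE}.

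For $E>0$, we say that the schedule satisfies $(S_E)$ if $\beta_t'\leq e^{-E\beta_t}$ for large $t$. This holds as soon as $\beta_t'\leq 1/(E't)$ for large $t$, with $E'>E$.

\begin{hyp}\label{Hypo}\
\begin{enumerate}[i]
\item The derivatives of $U$ have polynomial growth, $\na^2U$ is bounded, and $x\cdot\na U(x)\geq c|x|^2-C$ for some $c,C>0$. The critical points of $U$ are non-degenerate (so there are finitely many), and one of them is a non-global local minimum.
\item The functions $\theta,\gamma$ are positive and $\mathcal C^1$. As $\eps\to0$, each of $\theta^{\pm1}$, $\gamma^{\pm1}$, $|\theta'|$, $|\gamma'|$ is at most $e^{o(1/\eps)}$.
\item The schedule is positive, $\mathcal C^1$, non-increasing, and tends to $0$. In the standard case nothing more is required. Otherwise $(S_E)$ holds for some $E>0$, however small.
\item $(X_0,Y_0)$ has moments of all orders.
\end{enumerate}
\end{hyp}

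This covers the setting of \cite{Mon18}, for $\mathcal C^1$ schedules. For the results at the threshold, we also need the friction to stay effective.

\begin{hyp}\label{HypoFriction}
As $\eps\to0$, $\theta(\eps)/(\eps\gamma(\eps)^2)$ has a limit $\iota\in[0,\infty)$.
\end{hyp}

We call \emph{trap level} a value of $U$ at a minimum of depth $E_*$, and denote by $u_*>0$ the lowest one. Let
\[k_t=\frac{\theta(\eps_t)}{\eps_t\gamma(\eps_t)}\,e^{-E_*/\eps_t}.\]

\begin{thm}\label{ThmCriterion}
Under Assumptions \ref{Hypo} and \ref{HypoFriction}, the annealing converges if and only if
\[\int_0^\infty k_t\,\dd t=\infty .\]
If the integral is finite, then $\liminf_{t\to\infty}p_t(\delta)>0$ for all $\delta<u_*$.
\end{thm}

The next result removes the term $(E-E_*)/2$ from \eqref{EqOld}.

\begin{thm}\label{ThmSlow}
Under Assumption \ref{Hypo}, suppose that $(S_E)$ holds for some $E>E_*$. Then, for all $\delta>0$,
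\[p_t(\delta)\leq e^{-(\delta+o(1))/\eps_t},\]
with equality if $\theta$ is non-decreasing. If $U$ has a unique global minimum then, whether or not $\theta$ is monotone,
\[p_t(\delta)\ \underset{t\to\infty}\sim\ \frac{\int_{\{U>\delta\}}e^{-U/\eps_t}}{\int_{\R^d}e^{-U/\eps_t}}.\]
\end{thm}

The rate at the threshold involves a constant $\Lambda$, which we now define. To a trap level $u$ we associate a finite graph. Its vertices are the connected components $W_i$ of $\{U<u+E_*\}$. With $u_i=\min_{W_i}U$, the vertex $i$ is called \emph{low} if $u_i<u$, a \emph{trap} if $u_i=u$, and \emph{high} if $u_i>u$. The edges are the critical points $\sigma$ of index one with $U(\sigma)=u+E_*$. The edge $\sigma$ joins the components $\sigma^+$ and $\sigma^-$, possibly equal, which lie on its two sides. Let $-\lambda_\sigma$ be the negative eigenvalue of $\na^2U(\sigma)$. For an edge $\sigma$ and a trap $i$, set
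\[c_\sigma=\frac{\lambda_\sigma\,|\det\na^2U(\sigma)|^{-1/2}}{\pi\left(1+\sqrt{1+4\iota\lambda_\sigma}\right)},\qquad m_i=\sum_{x\in W_i,\ U(x)=u}\left(\det\na^2U(x)\right)^{-1/2}.\]
For functions $F,F'$ on the vertices, let $\cE(F,F')=\sum_\sigma c_\sigma(F_{\sigma^+}-F_{\sigma^-})(F'_{\sigma^+}-F'_{\sigma^-})$. Finally,
\[\Lambda_u=\inf\Big\{\cE(F,F):\ F=0\text{ on low vertices},\ \sum_{i\text{ trap}}m_iF_i^2=1\Big\},\qquad\Lambda=\min_u\Lambda_u .\]
Components of sublevel sets only merge at critical points of index one, and the bottom of a trap has depth $E_*$. So each trap is connected in the graph to a low vertex, and $\Lambda>0$.

\begin{thm}\label{ThmCritical}
Under Assumptions \ref{Hypo} and \ref{HypoFriction}, suppose that $\theta$ is non-decreasing and that $(S_E)$ holds for all $E<E_*$. For all $\delta\in(0,u_*)$ and $\alpha\in(0,1)$ there exists $A>0$ such that, for large $t$,
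\[(1-\alpha)\int_0^t\min\left(\delta\beta_s',\Lambda k_s\right)\dd s-A\ \leq\ -\ln p_t(\delta)\ \leq\ (1+\alpha)\min\Big(\delta\beta_t,\Lambda\int_0^tk_s\dd s\Big)+A.\]
In particular, if $\int_0^\infty k=\infty$ and $k_t/\beta_t'$ has a limit in $[0,\infty]$, then
\[-\ln p_t(\delta)\ \underset{t\to\infty}\sim\ \min\Big(\frac\delta{\eps_t},\ \Lambda\int_0^tk_s\,\dd s\Big).\]
\end{thm}

\subsection{Organization of the paper}

After some remarks and examples, Section \ref{SecSketch} explains the strategy. Section \ref{SecPrelim} puts the equation in a normal form and compares the law of the process with the Gibbs weight. Section \ref{SecGamma} contains the hypocoercive estimates. Section \ref{SecTransitions} computes the transition probabilities between traps while the temperature moves. The three theorems are deduced in Section \ref{SecConclusion}.

\subsection{Remarks on Theorems \ref{ThmCriterion}, \ref{ThmSlow} and \ref{ThmCritical}}

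\begin{itemize}
\item No genericity is required: minima and saddles may share the same height, and there may be several traps. Barriers between global minima play no role, whereas they enter the critical constants of \cite{HTW,JM}.
\item For the overdamped diffusion, the logarithmic threshold goes back to \cite{HKS}, and M\'arquez \cite{Marquez} proved a large deviation principle for $U(X_t)$. Recently Wang and Zhu \cite{WZ} obtained the tail $t^{-\delta/E+o(1)}$ for overdamped dynamics with degenerate global minima and no non-global well. They also gave an integral test for repeated crossings between two global wells, along schedules $E\beta_t=\ln t+c\ln\ln t+c'\ln\ln\ln t$. Related questions are studied in \cite{Miclo95}, and in \cite{Mon16} for a one-dimensional velocity jump process. To our knowledge, none of the three theorems above was known for the kinetic diffusion.
\item At fixed temperature and friction, the Eyring--Kramers law for the kinetic diffusion is proved in \cite{HHS,BLM,LRS}. See also \cite{Michel} for non-generic landscapes in the reversible case. So the constant $\Lambda$ is the expected one. We need this law with moving coefficients and uniformly for large frictions, and we prove it directly in that form.
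\item Our conditions on $U$ are those of \cite{Mon18}, and they are stronger than those of \cite{JM}. We do not find the threshold when $\theta/(\eps\gamma^2)\to\infty$. In that low friction regime only Theorem \ref{ThmSlow} applies.
\end{itemize}

\subsection{Illustrations}

Take $\eps_t=E_*/\ln t$ for large $t$, and $\delta<u_*$. In the standard case the annealing converges, and
\[p_t(\delta)=t^{-\min(\delta/E_*,\ \Lambda/\gamma)+o(1)}.\]
For a double well with non-global minimum $x_0$ and a single saddle $\sigma$,
\[\frac\Lambda\gamma=\frac{\sqrt{\gamma^2+4\lambda_\sigma}-\gamma}{4\pi}\sqrt{\frac{\det\na^2U(x_0)}{|\det\na^2U(\sigma)|}}\]
is Kramers' prefactor \cite{Kramers}. Thus the friction, which is invisible in the exponent for $E>E_*$, appears in it for $E=E_*$.

For the equation of \cite{Mon18} with $\theta(\eps)=\eps^{\mathsf a}$, Assumption \ref{HypoFriction} means $\mathsf a\geq1/3$. The same schedule converges if and only if $\mathsf a\leq1$, and
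\[-\ln p_t(\delta)\sim\left\{\begin{array}{ll}
(\delta/E_*)\ln t&\text{if }1/3\leq\mathsf a<1/2,\\[2pt]
\min(\delta/E_*,\Lambda)\ln t&\text{if }\mathsf a=1/2,\\[2pt]
\Lambda E_*^{2\mathsf a-1}(\ln t)^{2-2\mathsf a}/(2-2\mathsf a)&\text{if }1/2<\mathsf a<1,\\[2pt]
\Lambda E_*\ln\ln t&\text{if }\mathsf a=1.
\end{array}\right.\]
The schedule $E_*\beta_t=\ln t+c\ln\ln t$ converges if and only if $c\leq1$ in the standard case, and if and only if $c\leq0$ for the equation of \cite{Mon18} with $\theta(\eps)=\eps$.

\section{Sketch of the proof}\label{SecSketch}

This section is informal and is not used later. The usual argument bounds an entropy with respect to the instantaneous equilibrium. At the threshold, the rate of dissipation is comparable to $\beta_t'$, or smaller, and the process need not be close to equilibrium. We follow the mass of each trap instead.

We cut time into \emph{windows}, on which $\beta$ increases by at most $e^{-\eta\beta}$, with $\eta$ small. On a window the Gibbs weight is invariant up to a factor $1+o(1)$. Because this error is multiplicative, it does not affect small probabilities. For slow schedules, a window is long enough for the process to forget its starting point, which is the mechanism behind Theorem \ref{ThmSlow}.

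At the threshold, a window is long enough to empty the wells of depth less than $E_*$, but too short to empty the traps. We show that the process then moves between traps like a finite Markov chain with the Kramers rates, up to an error $o(\int k)+O(e^{-4\eta\beta/3})$. An increase of $\beta$ by one unit uses about $e^{\eta\beta}$ full windows, so the second error is summable. A Lyapunov function for the finite chain gives Theorems \ref{ThmCriterion} and \ref{ThmCritical}.

All hypocoercive estimates are applied to bounded solutions of the backward Kolmogorov equation. Hence no truncation of an entropy and no regularity of the initial law are needed.

\section{Preliminary considerations}\label{SecPrelim}

In Sections \ref{SecPrelim} and \ref{SecGamma} we only use Assumption \ref{Hypo}.

\subsection{Normal form and conventions}

Set $a_t=\theta(\eps_t)/\eps_t$ and $V=Y/\sqrt a$, and take $\int_0^t\sqrt{a_s}\,\dd s$ as the new time. In the standard case nothing changes. Under $(S_E)$ we have $e^{E\beta_t}=O(t)$, so $a_t=t^{o(1)}$ and the new time goes to infinity. Moreover $(S_{E'})$ holds in the new time for all $E'<E$, so our hypotheses on the schedule keep their form. From now on $t$ is the new time, and $Z=(X,V)$ solves
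\[\dd X_t=V_t\,\dd t,\qquad\dd V_t=-\na U(X_t)\dd t-(g_t+b_t)V_t\,\dd t+\sqrt{2g_t/\beta_t}\,\dd B_t,\]
where $g=\gamma/\sqrt a$ and $b=a'/(2a)$. These coefficients satisfy
\begin{equation}\label{EqCoef}
g_t^{\pm1}\leq e^{o(\beta_t)},\qquad|g_t'|+|b_t|\leq e^{o(\beta_t)}\beta_t' ,
\end{equation}
and $g'=b=0$ in the standard case. The integrals in the theorems are unchanged if we now set $k_t=g_t^{-1}e^{-E_*\beta_t}$. Assumption \ref{HypoFriction} reads $g_t^{-2}\to\iota$.

For $z=(x,v)$, let $H(z)=U(x)+|v|^2/2$ and $\rho_t=e^{-\beta_tH}$. We identify the critical points of $U$, and the components of its sublevel sets, with those of $H$. This preserves depths. The generator is $L_t=L_t^0-b_tv\cdot\na_v$, where
\[L_t^0=v\cdot\na_x-\na U\cdot\na_v-g_tv\cdot\na_v+\frac{g_t}{\beta_t}\Delta_v .\]
Integration by parts gives
\begin{equation}\label{EqIPP}
-\int f\,L^0_tq\,\rho_t=\frac1{\beta_t}\int\left(g_t\na_vf\cdot\na_vq+\na_xf\cdot\na_vq-\na_vf\cdot\na_xq\right)\rho_t .
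\end{equation}
In particular the adjoint of $L_t^0$ in $L^2(\rho_t)$ is $\mathsf RL_t^0\mathsf R$, where $\mathsf Rf(x,v)=f(x,-v)$.

We write $\Pb_{s,z}$ for the law of the process started from $z$ at time $s$, $P_{s,t}f(z)=\E_{s,z}f(Z_t)$, and $(\F_t)$ for the filtration. A function of $(\tau,z)$ is \emph{regular} if it is $\mathcal C^1$ in $\tau$ and smooth in $z$, with derivatives of polynomial growth locally uniformly in $\tau$. The drift is Lipschitz, its derivatives have polynomial growth, and the noise is additive. So, by differentiation of the flow, the Kolmogorov and Feynman--Kac equations with data in $\mathcal C_b^\infty$ have regular solutions. This justifies the uses of It\^o's formula and of integration by parts below. By \cite[Theorem 1.1]{DM}, a kinetic equation with Lipschitz drift and uniformly elliptic additive noise in $v$ has a transition density with two-sided Gaussian bounds on bounded time intervals. We only use the consequence that
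\begin{equation}\label{EqPositive}
\text{for $t>0$, the density of $Z_t$ has a positive lower bound on each compact set.}
\end{equation}

Fix $\eta\in(0,1)$, with $\eta<E$ outside the standard case. A \emph{window} is an interval $[s,t]$ such that
\[\beta_t-\beta_s\leq e^{-\eta\beta_s}.\]
A subinterval of a window is a window. When a window is given, $\beta,g,k$ stand for $\beta_s,g_s,k_s$, and $\tau$ ranges over $[s,t]$. By \eqref{EqCoef},
\begin{equation}\label{EqFrozen}
|\beta_\tau-\beta|+|g_\tau-g|+|b_\tau|\leq e^{-\eta\beta+o(\beta)}.
\end{equation}
All statements about windows are meant for large $s$, and asymptotic notation refers to $s\to\infty$, uniformly in the window. A quantity is \emph{negligible}, written $\negl$, if it is $O(e^{-A\beta})$ for every $A$. Positive constants $c,C$ may change from line to line. Finally, let
\[\Omega_s=\{|z|\leq e^{\eta\beta_s/10}\},\qquad\Xi=\exp(-e^{\eta\beta/4}),\qquad\Upsilon_\tau=e^{\eta\beta/3}\beta_\tau',\]
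and note that $\int_s^t\Upsilon_\tau\,\dd\tau=o(1)$.

\subsection{The Gibbs weight at low temperature}

\begin{lem}\label{LemInvariance}
On a window, every bounded regular $\phi\geq0$ satisfies
\[\Big|\frac\dd{\dd\tau}\int\phi_\tau\rho_\tau-\int(\partial_\tau+L_\tau)\phi_\tau\,\rho_\tau\Big|\leq\Upsilon_\tau\Big(\int\phi_\tau\rho_\tau+\Xi\|\phi_\tau\|_\infty\Big).\]
Moreover, uniformly over Borel functions $0\leq f\leq1$,
\begin{equation}\label{EqInvariance}
\int P_{s,t}f\,\rho_s=(1+o(1))\int f\rho_t+O(\Xi).
\end{equation}
\end{lem}

\begin{proof}
Since $\int L_\tau^0\phi_\tau\,\rho_\tau=0$, the difference to be bounded is $\int\phi_\tau\Pi_\tau\rho_\tau$, where
\begin{equation}\label{EqPi}
\Pi_\tau=-\beta_\tau'H-b_\tau(d-\beta_\tau|v|^2),\qquad|\Pi_\tau|\leq e^{o(\beta)}\beta_\tau'(1+H).
\end{equation}
On $\{H\leq e^{\eta\beta/4}\}$ we have $|\Pi_\tau|\leq\Upsilon_\tau$. The integral of $(1+H)\rho_\tau$ over the complement is at most $\Xi$. This proves the first claim. With $\phi_\tau=P_{\tau,t}f$, Gronwall's lemma gives \eqref{EqInvariance} for smooth $f$, and the general case follows by approximation.
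\end{proof}

For $\Delta\geq0$, let $\mathcal M_\Delta$ be the set of local minima of depth greater than $\Delta$. The next lemma is a variant of the classical estimate of \cite{HKS}.

\begin{lem}\label{LemHardy}
Let $\chi\geq0$ be continuous, and positive on $\mathcal M_\Delta$. As $\beta\to\infty$, uniformly over smooth $f$ with derivatives of polynomial growth,
\[\int f^2e^{-\beta H}\leq e^{(\Delta+o(1))\beta}\int\left(|\na f|^2+\chi f^2\right)e^{-\beta H}.\]
If $U$ has a unique global minimum, then also
\[\inf_{c\in\R}\int(f-c)^2e^{-\beta H}\leq e^{(E_*+o(1))\beta}\int|\na f|^2e^{-\beta H}.\]
\end{lem}

\begin{proof}
Integrating by parts,
\[\int f^2(\beta z\cdot\na H-2d)e^{-\beta H}=2\int f\,z\cdot\na f\,e^{-\beta H}\leq\int(|z|^2f^2+|\na f|^2)e^{-\beta H}.\]
As $z\cdot\na H\geq c|z|^2-C$, there is a fixed closed ball $\mathcal B$ such that
\[\int f^2e^{-\beta H}\leq C\beta\int_{\mathcal B}f^2e^{-\beta H}+\int|\na f|^2e^{-\beta H}.\]
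Let $\alpha>0$ and $z\in\mathcal B$. Pick a regular value $h$ of $H$ with $0<h-H(z)-\Delta<\alpha$, and let $O$ be the component of $\{H<h\}$ containing $z$. A minimizer of $H$ on $O$ has depth at least $h-H(z)$, so it belongs to $\mathcal M_\Delta$. The Poincar\'e inequality on the smooth bounded domain $O$ then gives $\int_Of^2\leq C\int_O(|\na f|^2+\chi f^2)$. On the neighbourhood $O\cap\{H>H(z)-\alpha\}$ of $z$, we have $e^{-\beta H}\leq e^{(\Delta+2\alpha)\beta}\inf_Oe^{-\beta H}$. Finitely many such neighbourhoods cover $\mathcal B$, and the first claim follows.

For the second claim take $\Delta=E_*$. The finitely many sets $O$ all contain a common small ball around the global minimum. If $c$ is the mean of $f$ on this ball, then $\int_O(f-c)^2\leq C\int_O|\na f|^2$, and we conclude in the same way.
\end{proof}

\subsection{Moment estimates}

We use a Lyapunov function of the type found in \cite{Talay,Mon18}. For the lower bounds we also need the reversed generator $\widehat L_t=\mathsf RL_t^0\mathsf R+b_tv\cdot\na_v$.

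\begin{lem}\label{LemMoments}
The probability $\Pb(Z_s\notin\Omega_s)$ is negligible. Moreover, under $(S_E)$ there exist $s_0,C>0$ such that, for all $t\geq s_0$, the diffusion $(\widehat Z_y)_{0\leq y\leq t-s_0}$ with generators $\widehat L_{t-y}$ started at $z$ satisfies $\E|\widehat Z_{t-s_0}|^2\leq C(1+|z|^2)$.
\end{lem}

\begin{proof}
Let $\varsigma_t=c_0g_t/(1+g_t^2)$ and $N_t=1+H+\varsigma_t\,x\cdot v$. For $c_0$ small, $N_t$ is comparable to $1+|z|^2$. For large $t$ we have $|b_t|\leq g_t/2$ and $\varsigma_t'=o(\varsigma_t)$. Now
\[L_tN_t=-(g_t+b_t-\varsigma_t)|v|^2-\varsigma_t\,x\cdot\na U-\varsigma_t(g_t+b_t)x\cdot v+dg_t/\beta_t .\]
Since $\varsigma_t(1+g_t^2)=c_0g_t$, the third term is absorbed by the first two when $c_0$ is small. As $|\na_vN_t|^2\leq CN_t$, Young's inequality gives, for each integer $j\geq1$,
\[|\partial_tN_t^j|+L_tN_t^j\leq-c\varsigma_tN_t^j+e^{o(\beta_t)}.\]
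So $n(t)=\E N_t^j(Z_t)$ satisfies $n'\leq-c\varsigma_tn+e^{o(\beta_t)}$. For $\alpha>0$ and $A\geq1$, the function $Ae^{\alpha\beta_t}$ is a supersolution after a time which does not depend on $A$. Hence $\E|Z_t|^{2j}\leq e^{o(\beta_t)}$ for all $j$, and Markov's inequality gives the first claim.

The computation is unchanged if $b$ is replaced by $-b$, so it applies to $\widehat L_t$ and $\mathsf RN_t$. Under $(S_E)$ we have $\beta_t'=o(\varsigma_t)$. So $y\mapsto Ae^{\beta_{t-y}}$ is again a supersolution as long as $t-y\geq s_0$, for $s_0$ large. Take $j=1$ and $A=C(1+|z|^2)$.
\end{proof}

\subsection{Bounds on the law of the process}

To start from a point, we use a short-time regularization in the spirit of \cite{JM}. Here we need to keep the sharp exponent $H(z)$.

\begin{lem}\label{LemDomination}
Fix $\alpha\in(0,\eta/10]$ and let $\tau_0=e^{-8\alpha\beta}$. The following holds on a window, uniformly in $|z|\leq e^{\alpha\beta}$. Outside an event of negligible $\Pb_{s,z}$-probability, $|Z_\tau-z|<e^{-2\alpha\beta}$ for all $\tau\leq s+\tau_0$. If $t-s\geq\tau_0$, then for all Borel $0\leq f\leq1$,
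\[P_{s,t}f(z)\leq e^{\beta H(z)+17d\alpha\beta}\int f\rho_t+\negl .\]
\end{lem}

\begin{proof}
Let $\mathcal B$ be the ball of centre $z$ and radius $e^{-2\alpha\beta}$. On $\mathcal B$ the drift is at most $e^{(\alpha+o(1))\beta}$, and the noise coefficient is $e^{o(\beta)}$. Since $\sqrt{\tau_0}=e^{-4\alpha\beta}$, the first claim follows from the Gaussian maximal inequality.

By Girsanov's theorem, remove the drift of $V$ until time $s+\tau_0$ or the exit from $\mathcal B$. The bracket of the Girsanov martingale is at most $e^{-(6\alpha-o(1))\beta}$. So the density of $\Pb_{s,z}$ with respect to the new measure is at most $2$, outside an event of negligible $\Pb_{s,z}$-probability. The process without drift on $V$ is Gaussian, and its density at time $s+\tau_0$ is at most $e^{o(\beta)}\tau_0^{-2d}$. On $\mathcal B$ we have $\beta_{s+\tau_0}H\leq\beta H(z)+o(1)$. Therefore, for $0\leq\phi\leq1$,
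\[P_{s,s+\tau_0}\phi(z)\leq e^{\beta H(z)+(16d\alpha+o(1))\beta}\int\phi\,\rho_{s+\tau_0}+\negl .\]
Take $\phi=P_{s+\tau_0,t}f$ and use \eqref{EqInvariance}. The term $O(\Xi)$ stays negligible because $H(z)\leq Ce^{\eta\beta/5}$.
\end{proof}

For $z$ in a fixed compact set and $t-s\geq1$, $\alpha$ is arbitrary, so the prefactor is $e^{\beta H(z)+o(\beta)}$. With $\alpha=\eta/10$ we get instead, for $t-s\geq1$ and $0\leq f\leq1$,
\begin{equation}\label{EqFar}
\int f\rho_t\leq\sqrt\Xi\quad\Longrightarrow\quad\sup_{\Omega_s}P_{s,t}f=\negl .
\end{equation}

\begin{cor}\label{CorClimb}
Fix $h>0$. On a window, uniformly in $z\in\{H\leq h\}$,
\begin{align}
\Pb_{s,z}\left(H(Z_t)\geq h\right)&\leq e^{-\beta(h-H(z))+o(\beta)},\label{EqEnd}\\
\Pb_{s,z}\Big(\max_{s\leq\tau\leq t}H(Z_\tau)\geq h\Big)&\leq(1+t-s)\,e^{-\beta(h-H(z))+o(\beta)}.\label{EqPath}
\end{align}
\end{cor}

\begin{proof}
Let $\alpha$ be arbitrarily small. If $t-s\geq\tau_0$, apply Lemma \ref{LemDomination} to $f=\one_{H\geq h}$. Otherwise the probability in \eqref{EqEnd} is negligible, unless $h-H(z)\leq Ce^{-2\alpha\beta}$, in which case the bound is trivial.

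For \eqref{EqPath} we may assume $H(z)\leq h-\alpha$. Let $\phi\geq0$ be a smooth function of $H$, equal to $0$ on $\{H\leq h-\alpha\}$ and to $1$ on $\{H\geq h\}$. By It\^o's formula stopped at level $h$, the probability is at most
\[\int_s^t\E_{s,z}|L_\tau\phi|(Z_\tau)\,\dd\tau\leq e^{o(\beta)}\int_s^t\Pb_{s,z}\left(H(Z_\tau)\geq h-\alpha\right)\dd\tau,\]
and \eqref{EqEnd} applies.
\end{proof}

\begin{cor}\label{CorWeight}
Fix $\delta,r>0$ and $\alpha\in(0,1)$, and let $M_t=\exp\left(-(1-\alpha)\beta_t(\delta-H(Z_t))_+\right)$. On a window,
\[\Pb(H(Z_t)\geq\delta\,|\,\F_s)\leq e^{o(\beta)}M_s.\]
If $t-s\geq1$ and $\mathcal A$ is an event with $\Pb(\mathcal A\,|\,\F_s)\leq e^{-r\beta/3}$, then $\E(M_t\one_{\mathcal A})\leq e^{-\alpha r\beta/4}\,\E M_s$.
\end{cor}

\begin{proof}
The first claim follows from \eqref{EqEnd}. Let $f=e^{-\beta(\delta-H)_+}$. We have $P_{s,t}f\leq e^{o(\beta)}f$ everywhere. This is trivial on $\{H\geq\delta\}$, and elsewhere it follows from Lemma \ref{LemDomination}, since $\int f\rho_t\leq e^{-\delta\beta+o(\beta)}$. By H\"older's inequality,
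\[\E(M_t\one_{\mathcal A}\,|\,\F_s)\leq\left(P_{s,t}f(Z_s)\right)^{1-\alpha}e^{-\alpha r\beta/3}\leq e^{-\alpha r\beta/4}M_s.\qedhere\]
\end{proof}

\begin{lem}\label{LemLower}
If $(S_E)$ holds for some $E>0$ and $\theta$ is non-decreasing, then $p_t(\delta)\geq e^{-(\delta+o(1))\beta_t}$ for all $\delta>0$.
\end{lem}

\begin{proof}
Let $\alpha>0$. Choose $f\in\mathcal C_c^\infty$ with $0\leq f\leq\one_{U>\delta}$, equal to $1$ on a ball where $H<\delta+\alpha$. Let $s_0$ be as in Lemma \ref{LemMoments}, and let $\phi_{s_0}\in\mathcal C_c^\infty$ be non-negative and equal to $1$ on a large ball. The function $\phi_t(z)=\E\phi_{s_0}(\widehat Z_{t-s_0})$ solves $\partial_t\phi=\widehat L_t\phi$. By that lemma, if the ball is large enough, $\phi_t\geq1/2$ on the support of $f$ for all $t\geq s_0$.

Let $f_\tau=P_{\tau,t}f$. Integration by parts gives $\frac\dd{\dd\tau}\int f_\tau\phi_\tau\rho_\tau=\int f_\tau\phi_\tau\Pi_\tau\rho_\tau$, with $\Pi$ as in \eqref{EqPi}. Since $a=\theta\beta$,
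\[\Pi_\tau=-\beta_\tau'U+\frac{\beta_\tau|v|^2}2\,\partial_\tau\ln\theta(\eps_\tau)-db_\tau\leq-db_\tau=-\frac d2\,\partial_\tau\ln a_\tau .\]
Using \eqref{EqPositive} at time $s_0$, we get
\[\frac12\int f\rho_t\leq\Big(\frac{a_{s_0}}{a_t}\Big)^{d/2}\int f_{s_0}\phi_{s_0}\rho_{s_0}\leq e^{o(\beta_t)}\,\E f(Z_t).\]
The left-hand side is at least $ce^{-(\delta+\alpha)\beta_t}$, and $\E f(Z_t)\leq p_t(\delta)$.
\end{proof}

\section{Gamma calculus}\label{SecGamma}

\subsection{A pointwise inequality}

We use a distorted $H^1$ norm of the kind introduced by Villani \cite{Villani}, in the pointwise form of \cite{Baudoin} and \cite[Section 4]{Mon18}. We allow a source term and keep track of the dependence on the friction. On a window, let $G=1+g$, $\mathsf A=\na_v-G^{-1}\na_x$ and
\[\Phi(f)=f^2+\frac{c_1g}{\beta G}|\mathsf Af|^2,\qquad D(f)=\frac g\beta\left(|\na_vf|^2+c_1|\mathsf Af|^2\right).\]
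Then $f^2\leq\Phi(f)\leq f^2+D(f)$, and $D(f)$ is comparable to $\frac g\beta(|\na_vf|^2+G^{-2}|\na_xf|^2)$. In particular $D(f)=e^{o(\beta)}|\na f|^2$.

\begin{lem}\label{LemGamma}
There exists $c_1>0$, depending only on $U$, such that on a window every regular solution of $(\partial_\tau+L_\tau)f=S$ satisfies
\[(\partial_\tau+L_\tau)\Phi(f)\geq2fS+D(f)-2G^{-2}D(S).\]
\end{lem}

\begin{proof}
Write $\mathcal L=\partial_\tau+L_\tau$. Differentiating the equation,
\[\mathcal L\na_xf=\na_xS+\na^2U\,\na_vf,\qquad\mathcal L\na_vf=\na_vS-\na_xf+(g_\tau+b_\tau)\na_vf.\]
Hence $\mathcal L\mathsf Af=\mathsf AS+G\,\mathsf Af+(g_\tau+b_\tau-G-G^{-1}\na^2U)\na_vf$. By \eqref{EqFrozen}, the matrix in the last term has norm at most $C_1=2+\|\na^2U\|_\infty$. Therefore
\[\mathcal L|\mathsf Af|^2\geq2\,\mathsf Af\cdot\mathcal L\mathsf Af\geq G|\mathsf Af|^2-\frac2G\left(|\mathsf AS|^2+C_1^2|\na_vf|^2\right).\]
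On the other hand, $\mathcal Lf^2=2fS+\frac{2g_\tau}{\beta_\tau}|\na_vf|^2\geq2fS+\frac{3g}{2\beta}|\na_vf|^2$. The choice $c_1=1/(4C_1^2)$ gives the result.
\end{proof}

\subsection{Hitting the deep minima and forgetting the initial point}

\begin{prop}\label{PropHit}
Fix $\Delta\geq0$ and an open neighbourhood $O$ of $\mathcal M_\Delta$. On a window with $t-s\geq e^{(\Delta+\eta)\beta}$, the probability $\Pb_{s,z}(Z_\tau\notin O\text{ for all }\tau\in[s,t])$ is negligible, uniformly in $z\in\Omega_s$.
\end{prop}

\begin{proof}
Let $\chi\leq1/4$ be the square of a function of $\mathcal C_c^\infty(O)$ which is positive on $\mathcal M_\Delta$. The probability is at most $f_s(z)$, where
\[f_\tau(z)=\E_{\tau,z}\exp\Big(-\int_\tau^t\chi(Z_y)\,\dd y\Big)\]
solves $(\partial_\tau+L_\tau)f=\chi f$ with $f_t=1$. We have $D(\chi f)\leq2\chi^2D(f)+2f^2D(\chi)$ and $G^{-2}D(\chi)\leq C\chi/\beta$. So Lemma \ref{LemGamma} gives
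\[(\partial_\tau+L_\tau)\Phi(f)\geq\tfrac12\left(D(f)+\chi f^2\right).\]
By It\^o's formula, $\Phi(f_\tau)\leq1$. By Lemmas \ref{LemInvariance} and \ref{LemHardy}, $I(\tau)=\int\Phi(f_\tau)\rho_\tau$ satisfies
\[I'\geq e^{-(\Delta+\eta/2)\beta}I-\Upsilon_\tau(I+\Xi).\]
Integrating backward from $t$ yields $I(s+1)\leq C\exp(-\frac12e^{\eta\beta/2})+\Xi\leq\sqrt\Xi$. Since $f_s^2\leq P_{s,s+1}(f_{s+1}^2)$, we conclude by \eqref{EqFar}.
\end{proof}

\begin{prop}\label{PropForget}
Suppose that $U$ has a unique global minimum. On a window with $t-s\geq e^{(E_*+\eta)\beta}$, let $f\in\mathcal C_b^\infty$ satisfy $0\leq f\leq1$ and $|\na f|\leq Ce^\beta$. Then, uniformly in $z\in\Omega_s$,
\[P_{s,t}f(z)=(1+o(1))\frac{\int f\rho_t}{\int\rho_t}+\negl .\]
\end{prop}

\begin{proof}
Let $f_\tau=P_{\tau,t}f$, $\bar f_\tau=\int f_\tau\rho_\tau/\int\rho_\tau$ and $I(\tau)=\int\Phi(f_\tau-\bar f_\tau)\rho_\tau$. For a constant $c\in[0,1]$, Lemma \ref{LemGamma} gives $(\partial_\tau+L_\tau)\Phi(f_\tau-c)\geq D(f_\tau)$. So $\Phi(f_\tau-c)\leq e^{3\beta}$ by It\^o's formula. The variation of $\bar f_\tau$ does not contribute to $I'$, because $\int(f_\tau-\bar f_\tau)\rho_\tau=0$. By Lemmas \ref{LemInvariance} and \ref{LemHardy},
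\[I'\geq e^{-(E_*+\eta/2)\beta}I-\Upsilon_\tau(I+e^{3\beta}\Xi).\]
As before $I(s+1)\leq\sqrt\Xi$, and \eqref{EqFar} shows that $f_s-\bar f_{s+1}$ is negligible on $\Omega_s$. To evaluate $\bar f_{s+1}$, apply \eqref{EqInvariance} on $[s+1,t]$ to $f$ and to $1$.
\end{proof}

\section{Transitions between the traps}\label{SecTransitions}

In this section Assumption \ref{HypoFriction} holds, so that $g\geq g_0$ for some $g_0>0$. A constant $r_0>0$ will be fixed in Section \ref{SubTest}. We take
\[0<r\leq r_0/8,\qquad0<\eta\leq r/4 .\]
The \emph{core} of a trap $i$ is $K_i=W_i\cap\{H<u_i+r\}$. We add the global core $K_0=\{H<r\}$, with $u_0=0$. Let $K$ be the union of $K_0$ and of the cores of the traps of all levels.

Fix a trap level $u$. For a trap $i$ of this level, let $F^i$ minimize $\cE(F,F)$ among the functions equal to $1$ at $i$ and to $0$ at the other traps and at the low vertices. By truncation we may take $0\leq F^i\leq1$. By minimality, $\cE(F^i,F)$ does not depend on the values of $F$ at high vertices. For two traps $i,j$ of level $u$, set
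\[Q_{ij}=-\frac{\cE(F^i,\one_{\{j\}})}{m_i}=-\frac{\cE(F^i,F^j)}{m_i}.\]
The first expression shows that $Q_{ij}\geq0$ for $i\neq j$. The second shows that $Q$ is self-adjoint for the weights $m_i$, with largest eigenvalue $-\Lambda_u$. This section is devoted to the following estimate.

\begin{prop}\label{PropTransition}
Consider a window with $t-s\geq e^{\eta\beta}$ and $\kappa:=k\,(t-s)\leq e^{-\eta\beta}$. If $i,j$ are traps of the same level then, uniformly in $z\in K_i$,
\[\Pb_{s,z}(Z_t\in K_j)=\one_{i=j}+\kappa Q_{ij}+o(\kappa)+O(e^{-4\eta\beta/3}).\]
\end{prop}

Throughout the section we write
\[h=u+E_*,\qquad\nu_\tau=\Big(\frac\beta{2\pi}\Big)^de^{\beta u}\rho_\tau,\qquad\D_\tau(f)=\int D(f)\,\nu_\tau .\]
On compact sets, $\nu_\tau=(1+o(1))(\beta/2\pi)^de^{-\beta(H-u)}$. Since $g\geq g_0$, $D(f)$ is comparable to $\beta^{-1}(g|\na_vf|^2+g^{-1}|\na_xf|^2)$.

\subsection{Construction of the test functions}\label{SubTest}

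Our test functions have the Gaussian profile of Kramers \cite{Kramers}, which is used at fixed temperature in \cite{BEGK,LMS,BLM,LRS}.

Near an edge $\sigma$, take orthonormal coordinates centred at $\sigma$, where the $x_1$-axis, with unit vector $\mathbf e$, is the eigenspace of $-\lambda=-\lambda_\sigma$. Let $\omega>0$ solve $\omega(g+\omega)=\lambda$, and set
\[\ell(z)=\sqrt{\omega/g}\,\big((g+\omega)x_1+v_1\big).\]
Then $|\na_x\ell|\leq C$ and $|\na_v\ell|\leq C/g$. In the variables $(x_1,v_1)$, the Hessian of $H+\ell^2$ at the origin is
\[\begin{pmatrix}\lambda(1+2\omega/g)&2\lambda/g\\2\lambda/g&1+2\omega/g\end{pmatrix}.\]
This matrix is bounded and has determinant $\lambda$. So the full Hessian is positive definite, uniformly in $g\geq g_0$, with determinant $|\det\na^2U(\sigma)|$.

By Taylor's formula and the Morse lemma, there is $\xi_0>0$, independent of $g$, such that the following holds for $0<|z|\leq\xi_0$.
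\begin{enumerate}[(a)]
\item $H+\ell^2\geq h+c|z|^2$.
\item If $H(z)\leq h$, then $|x_1|\geq c|z|$ and $|v_1|<(\sqrt\lambda+g_0/2)|x_1|$. As $g+\omega\geq\sqrt\lambda+g_0/2$, the function $\ell$ has the sign of $x_1$ at such a point. The set $\{H<h,\ \pm x_1>0\}$ lies in $W_{\sigma^\pm}$.
\item If $H(z)<h$ and $\pm x_1>0$, then $y\mapsto H(z\pm y\mathbf e)$ decreases on $[0,\xi_0]$, and its final value is less than $h-\lambda\xi_0^2/4$. Indeed, by (b) its derivative is at most $-\lambda(|x_1|+y)/2$.
\end{enumerate}

We now fix $r_0>0$, for all trap levels at once, such that:
\begin{itemize}
\item $r_0\leq\lambda_\sigma\xi_0^2/4$ for all edges, and $r_0\leq E$ outside the standard case;
\item distinct critical values of $U$ differ by more than $2r_0$;
\item no depth lies in $(E_*-r_0,E_*)$.
\end{itemize}
Since $u$ and $h$ are critical values, $E_*>2r_0$. For each vertex $i$, the set
\[O_i=W_i\cap\{H<h-r_0\}\]
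is a smooth, bounded, connected open set, because there is no critical value in $[h-2r_0,h)$. We write $[f]_i$ for the Lebesgue mean of $f$ on $O_i$, and $[f]=([f]_i)_i$. The Poincar\'e inequality on $O_i$ gives
\begin{equation}\label{EqPoincare}
\int_{O_i}(f-[f]_i)^2\,\dd z\leq C\int_{O_i}|\na f|^2\,\dd z\leq e^{(E_*-r_0+o(1))\beta}\,\D_\tau(f).
\end{equation}

Choose $\xi\leq\xi_0$ such that the balls $B_\sigma=B(\sigma,\xi)$ have disjoint closures and $H>h-r_0/2$ on them. Two distinct sets $\overline{W_i}$ can only meet at an edge. Hence $\{H\leq h\}\setminus\bigcup_\sigma B(\sigma,\xi/2)$ is the disjoint union of its compact traces on the $\overline{W_i}$ and of finitely many isolated local minima. Fix disjoint neighbourhoods of these compact sets. Given a function $F$ on the vertices with $|F|\leq1$, let $\widetilde F$ be equal to $F_i$ on the neighbourhood attached to $i$, and to $0$ near the isolated minima.

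By compactness, for $r_1>0$ small, $\widetilde F$ is defined on $\{H\leq h+2r_1\}\setminus\bigcup_\sigma B(\sigma,\xi/2)$. By (a), (b) and compactness again, we may also assume that on each shell $\{\xi/2\leq|z|\leq\xi,\ H\leq h+2r_1\}$ we have $\ell^2>r_1$, and $\widetilde F=F_{\sigma^\pm}$ where $\pm\ell>0$. Let $0\leq\zeta\leq1$ be smooth, even, equal to $1$ near $0$ and supported in $[-\sqrt{r_1},\sqrt{r_1}]$. Set
\[\Theta(y)=c_\beta\int_{-\infty}^y\zeta(y')e^{-\beta y'^2/2}\,\dd y',\]
where $c_\beta\sim\sqrt{\beta/2\pi}$ is such that $\Theta(+\infty)=1$. On $\{H<h+2r_1\}$, the function
\[\begin{cases}F_{\sigma^-}+(F_{\sigma^+}-F_{\sigma^-})\Theta(\ell)&\text{in }B_\sigma,\\ \widetilde F&\text{outside the balls}\end{cases}\]
is smooth. We define $q^F\in\mathcal C_c^\infty(\R^{2d})$ as its product with a fixed smooth cut-off in $H$, equal to $1$ on $\{H\leq h+r_1\}$ and supported in $\{H<h+2r_1\}$. Note that $q^F=F_i$ on $O_i$.

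\begin{lem}\label{LemTest}
Let $q=q^F$. On $B_\sigma\cap\{H<h+r_1\}$,
\begin{equation}\label{EqLq}
\sqrt\beta\,|L_\tau q|+|\na L_\tau q|\leq\frac Cg\,(1+\beta|z|^2)^{3/2}e^{-\beta\ell^2/2},
\end{equation}
and the same holds for $L_\tau^0$. Moreover,
\[\D_\tau(q)+\D_\tau(L_\tau q)\leq Ck,\qquad|b_\tau|\int|v||\na q|\,\nu_\tau=o(k).\]
\end{lem}

\begin{proof}
The choice of $\ell$ gives $L_s^0\ell=\omega\ell+\sqrt{\omega/g}\,(-\partial_1U-\lambda x_1)$ and $\frac g\beta|\na_v\ell|^2=\frac\omega\beta$. In $L_s^0\Theta(\ell)=\Theta'(\ell)L_s^0\ell+\frac\omega\beta\Theta''(\ell)$, the two terms $\omega\ell\,\Theta'(\ell)$ cancel, and
\[L_s^0\Theta(\ell)=c_\beta e^{-\beta\ell^2/2}\Big(\sqrt{\omega/g}\,\zeta(\ell)(-\partial_1U-\lambda x_1)+\frac\omega\beta\zeta'(\ell)\Big).\]
As $\omega\leq\lambda/g$ and $\partial_1U+\lambda x_1$ vanishes to second order, \eqref{EqLq} holds for $L_s^0$. By \eqref{EqFrozen}, replacing $L_s^0$ by $L_\tau$ or $L_\tau^0$ adds at most $e^{-\eta\beta+o(\beta)}e^{-\beta\ell^2/2}$ to the left-hand side, which is harmless.

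The derivatives of $q$ are bounded by powers of $\beta$ and supported in a fixed compact set. So the region $\{H\geq h+r_1\}$ contributes $o(k)$ to all the integrals. Below that level, $\na q$ vanishes outside the balls. In the balls, $D(q)\leq Cg^{-1}e^{-\beta\ell^2}$ and, by (a),
\begin{equation}\label{EqGauss}
e^{-\beta\ell^2}\nu_\tau\leq Cgk\,\beta^de^{-c\beta|z|^2}.
\end{equation}
Together with \eqref{EqLq}, this gives the bounds on $\D_\tau$. Finally, $H>h-r_0/2$ wherever $\na q\neq0$, and $|b_\tau|\leq e^{-r_0\beta+o(\beta)}$. This gives the last claim.
\end{proof}

\subsection{The flux through the saddles}

\begin{lem}\label{LemFlux}
Uniformly over $|F|\leq1$ and smooth $f$ with $|f|\leq1$,
\[-\int f\,L_\tau^0q^F\,\nu_\tau=k\,\cE(F,[f])+o\big(k+\D_\tau(f)\big).\]
\end{lem}

\begin{proof}
Let $q=q^F$ and $\bar q=q^{[f]}$. As above, the region $\{H\geq h+r_1\}$ contributes $o(k)$ to each integral, and we omit it from the balls.

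First replace $f$ by $\bar q$ and use \eqref{EqIPP}. In $B_\sigma$, both $q$ and $\bar q$ are functions of $\ell$, so the antisymmetric terms cancel. What remains is $(F_{\sigma^+}-F_{\sigma^-})([f]_{\sigma^+}-[f]_{\sigma^-})$ times
\[\frac{g_\tau\omega}{\beta_\tau g}\int_{B_\sigma}\Theta'(\ell)^2\nu_\tau=(1+o(1))\frac{\omega\,e^{-E_*\beta}}{2\pi\sqrt{|\det\na^2U(\sigma)|}}=(1+o(1))\,kc_\sigma .\]
Here we used Laplace's method for $H+\ell^2$, which is uniform in $g\geq g_0$, and the identity $g\omega=2\lambda/(1+\sqrt{1+4\lambda/g^2})$.

It remains to bound $\int_{B_\sigma}(f-\bar q)L_\tau^0q\,\nu_\tau$. Let $\mathcal G=e^{-c\beta|z|^2/2}$, with $c$ as in \eqref{EqGauss}. By Cauchy--Schwarz, \eqref{EqLq} and \eqref{EqGauss}, the square of this integral is at most
\[\frac{Ck}{g\beta}\int_{B_\sigma}(f-\bar q)^2\,\mathcal G\,\nu_\tau .\]
We claim that
\begin{equation}\label{EqClaim}
\int_{B_\sigma}(f-\bar q)^2\,\mathcal G\,\nu_\tau\leq Cg\big(k+\sqrt\beta\,\D_\tau(f)\big).
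\end{equation}
The error is then $O\big(\beta^{-1/4}(k+\D_\tau(f))\big)$, which proves the lemma.

On $\{H\geq h\}$ we have $\nu_\tau\leq Cgk\beta^d$, so this region contributes at most $Cgk$ to \eqref{EqClaim}. Consider now $\Sigma=B_\sigma\cap\{H<h,\ x_1>0\}$ and $i=\sigma^+$; the other side is identical. On $\Sigma$ we have $\ell>0$, so $|\bar q-[f]_i|\leq Ce^{-\beta\ell^2/2}$. By \eqref{EqGauss} we may replace $\bar q$ by $[f]_i$, at the cost of $Cgk$. For $z\in\Sigma$,
\[(f(z)-[f]_i)^2\leq2\xi_0\int_0^{\xi_0}|\na f|^2(z+y\mathbf e)\,\dd y+2\big(f(z+\xi_0\mathbf e)-[f]_i\big)^2 .\]
By (c), $\nu_\tau(z)\leq\nu_\tau(z+y\mathbf e)$. Also $\int_\R\mathcal G(z'-y\mathbf e)\,\dd y\leq C\beta^{-1/2}$ for every $z'$. So the first term contributes at most
\[C\beta^{-1/2}\int|\na f|^2\nu_\tau\leq Cg\sqrt\beta\,\D_\tau(f).\]
By (c) again, $z+\xi_0\mathbf e\in O_i$. On $B_\sigma$ we have $\nu_\tau\leq e^{-(E_*-r_0/2-o(1))\beta}$. So, by \eqref{EqPoincare}, the second term contributes at most $e^{-r_0\beta/2+o(\beta)}\D_\tau(f)$. This proves \eqref{EqClaim}.
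\end{proof}

\subsection{Return to the cores}

On a window, let $T=e^{(E_*-r_0/2)\beta}$.

\begin{lem}\label{LemCores}
On a window, the following holds.
\begin{enumerate}[(i)]
\item If $t-s\geq T$, then $\Pb_{s,z}(Z_t\notin K,\ Z_{t-T}\in\Omega_{t-T})\leq e^{-r\beta/3}$ for all $z$.
\item Let $t-s\geq e^{\eta\beta}$ and $z\in K_i$, where $i$ is a trap or $0$. With $\Pb_{s,z}$-probability at least $1-e^{-r\beta/3}$, the point $Z_t$ lies in a core $K_j$ with $u_j\leq u_i$, and $j=i$ if $t-s\leq2T$.
\end{enumerate}
\end{lem}

\begin{proof}
Each event discarded below has probability at most $e^{-r\beta/2+o(\beta)}$. First note that, by \eqref{EqPath}, a process started in the core of a trap $j$ leaves $W_j$ within time $2T$ with probability at most $e^{-(r_0/2-r)\beta+o(\beta)}$.

(i) Apply Proposition \ref{PropHit} on $[t-T,t]$ with $\Delta=E_*-r_0$. The process hits $K_j\cap\{H<u_j+r/2\}$ for some $j$. By the strong Markov property and \eqref{EqEnd}, we then have $H(Z_t)<u_j+r$. If $j$ is a trap, the process has not left $W_j$ by time $t$. Hence $Z_t\in K_j$.

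(ii) By Proposition \ref{PropHit} with $\Delta=0$, before time $s+e^{\eta\beta}$ the process visits a neighbourhood of some local minimum $z_0$, on which $H(z_0)\leq H<H(z_0)+r/2$. By \eqref{EqPath}, it has not reached the level $u_i+r_0$ by then. The spacing of the critical values forces $H(z_0)\leq u_i$. By the strong Markov property and \eqref{EqEnd}, $H(Z_t)<u_i+r$. If $t-s\leq2T$, the first observation gives $Z_t\in K_i$. Otherwise $Z_{t-T}\in\Omega_{t-T}$ by \eqref{EqEnd}, and the proof of (i) gives $Z_t\in K$.
\end{proof}

\subsection{End of the proof of Proposition \ref{PropTransition}}

Recall that $e^{-r\beta/3}\leq e^{-4\eta\beta/3}$. If $t-s\leq2T$, then $\kappa\leq e^{-r_0\beta/3}$ and the result follows from Lemma \ref{LemCores}(ii). Assume $t-s>2T$. Let $q=q^F$ with $F=\one_{\{j\}}$, and set
\[f_\tau=P_{\tau,t}q,\qquad w_\tau=f_\tau-q .\]
Then $|w|\leq1$, $w_t=0$ and $(\partial_\tau+L_\tau)w=-L_\tau q$.

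\medskip\noindent\emph{Step 1: the size of $w$.} Lemma \ref{LemGamma} and It\^o's formula give $\Phi(w_\tau)\leq(t-s)e^{o(\beta)}\leq e^{C\beta}$. By \eqref{EqIPP} and Lemma \ref{LemTest},
\[\Big|\int w_\tau L_\tau q\,\nu_\tau\Big|\leq C\sqrt{k\,\D_\tau(w_\tau)}+o(k).\]
Let $I(\tau)=\int\Phi(w_\tau)\nu_\tau$. Lemmas \ref{LemInvariance}, \ref{LemGamma} and \ref{LemTest} yield $I'\geq\frac12\D_\tau(w_\tau)-Ck-\Upsilon_\tau(I+\negl)$. Since $I(t)=0$,
\begin{equation}\label{EqEnergy}
\sup_{[s,t]}I+\int_s^t\D_\tau(w_\tau)\,\dd\tau\leq C\kappa .
\end{equation}
Let $l$ be a trap or a low vertex. The set $O_l\cap\{H<u+1/\beta\}$ has volume at least $c\beta^{-d}$, and $\nu_\tau\geq c\beta^d$ on it. Integrating $[w_\tau]_l^2\leq2w_\tau^2+2(w_\tau-[w_\tau]_l)^2$ over this set and using \eqref{EqPoincare}, we get
\[[w_\tau]_l^2\leq CI(\tau)+e^{(E_*-r_0+o(1))\beta}\D_\tau(w_\tau).\]
With \eqref{EqEnergy}, this gives
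\begin{equation}\label{EqMeans}
\frac1{t-s}\int_s^t[w_\tau]_l^2\,\dd\tau\leq C\kappa+e^{-r_0\beta+o(\beta)}=o(1).
\end{equation}

\medskip\noindent\emph{Step 2: testing against the adjoint profile.} Let $q^*=\mathsf Rq^{F^i}$ and $J(\tau)=\int q^*w_\tau\nu_\tau$. We have $\partial_\tau w=-L_\tau^0f+b_\tau v\cdot\na_v(q+w)$. Integrating by parts the term in $\na_vw$,
\[J'=-\int q^*L_\tau^0f_\tau\,\nu_\tau+b_\tau\int v\cdot(q^*\na_vq-w_\tau\na_vq^*)\,\nu_\tau+\int q^*w_\tau\Pi_\tau\nu_\tau .\]
The second term is $o(k)$ by Lemma \ref{LemTest}. The function $q^*$ has compact support and vanishes on $\{H<u\}$, so $\int(q^*)^2\nu_\tau\leq C\beta^d$. By \eqref{EqPi} and \eqref{EqEnergy}, the third term is at most $e^{o(\beta)}\beta_\tau'\sqrt\kappa$ in absolute value. Its integral over the window is therefore at most $e^{-3\eta\beta/2+o(\beta)}$.

The first term equals $-\int(\mathsf Rf_\tau)L_\tau^0q^{F^i}\nu_\tau$. We have $[\mathsf Rf_\tau]=[f_\tau]=\one_{\{j\}}+[w_\tau]$ and $\D_\tau(\mathsf Rf_\tau)\leq C(k+\D_\tau(w_\tau))$. By Lemma \ref{LemFlux}, this term is
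\[-k\,m_iQ_{ij}+k\,\cE(F^i,[w_\tau])+o\big(k+\D_\tau(w_\tau)\big).\]
Now $\cE(F^i,[w_\tau])$ only involves traps and low vertices, to which \eqref{EqMeans} applies. Since $J(t)=0$, we obtain, for all $s'\in[s,t]$,
\begin{equation}\label{EqJ}
J(s')=m_iQ_{ij}\,k\,(t-s')+o(\kappa)+O(e^{-4\eta\beta/3}).
\end{equation}

\medskip\noindent\emph{Step 3: from averages to points.} By \eqref{EqEnergy} there is $s'\in[s+T,s+2T]$ with $\D_{s'}(w_{s'})\leq1/T$. Write $\bar w=[w_{s'}]_i$. By \eqref{EqPoincare},
\begin{equation}\label{EqFlat}
\int_{O_i}|w_{s'}-\bar w|\,\dd z\leq e^{-r_0\beta/4+o(\beta)}.
\end{equation}
On $O_i$ we have $q^*=1$ and $H\geq u$, and $\int_{O_i}\nu_{s'}=m_i+o(1)$ by Laplace's method. Outside $O_i$, the function $q^*$ vanishes on $\{H<u+r_0\}$. Thus $J(s')=(m_i+o(1))\bar w+O(e^{-r\beta})$. Since $k\,(s'-s)\leq e^{-r_0\beta/3}$, \eqref{EqJ} becomes
\[\bar w=\kappa Q_{ij}+o(\kappa)+O(e^{-4\eta\beta/3}).\]
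Let $z\in K_i$. By Lemma \ref{LemCores}(ii), $Z_{s'}\in K_i\subset O_i$ with probability at least $1-e^{-r\beta/3}$. By Lemma \ref{LemDomination} and \eqref{EqFlat},
\[\E_{s,z}\big(|w_{s'}-\bar w|\one_{O_i}\big)(Z_{s'})\leq e^{(r-r_0/4+o(1))\beta}\leq e^{-r\beta/3}.\]
As $f_{s'}=\one_{i=j}+w_{s'}$ on $O_i$, it follows that
\[f_s(z)=\E_{s,z}f_{s'}(Z_{s'})=\one_{i=j}+\bar w+O(e^{-r\beta/3}).\]
On the other hand, $q=\one_{K_j}$ on $\{H<u+r\}$. So Lemma \ref{LemCores}(ii) gives $f_s(z)=\E_{s,z}q(Z_t)=\Pb_{s,z}(Z_t\in K_j)+O(e^{-r\beta/3})$. This proves Proposition \ref{PropTransition}.\qed

\section{Conclusion}\label{SecConclusion}

We begin with slow schedules, for which Section \ref{SecTransitions} is not needed.

\begin{proof}[Proof of Theorem \ref{ThmSlow}]
Take $\eta<(E-E_*)/3$. For large $t$, let $s$ solve $t=s+e^{(E_*+2\eta)\beta_s}$. Then $s\to\infty$ with $t$, and $[s,t]$ is a window by $(S_E)$.

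Fix $\alpha\in(0,1)$, $r\in(0,\delta)$ and an integer $N\geq4\delta/(\alpha r)$. Cut $[s,t]$ into $N$ equal intervals $[s_l,s_{l+1}]$. By Proposition \ref{PropHit} with $\Delta=E_*$ and $O=\{H<r/2\}$, followed by \eqref{EqEnd}, the event $\{Z_{s_l}\in\Omega_{s_l},\ H(Z_{s_{l+1}})\geq r\}$ has probability at most $e^{-r\beta/2+o(\beta)}$ given $\F_{s_l}$. By Corollary \ref{CorWeight} and Lemma \ref{LemMoments},
\[\E M_{s_{l+1}}\leq e^{-\alpha r\beta/4}\,\E M_{s_l}+e^{-(1-\alpha)(\delta-r)\beta}+\negl .\]
Since $M_s\leq1$, we get $p_t(\delta)\leq\E M_t\leq Ce^{-(1-\alpha)(\delta-r)\beta}$. As $\alpha$ and $r$ are arbitrary, this is the upper bound. The matching lower bound is Lemma \ref{LemLower}.

Suppose now that the global minimum is unique. Choose smooth functions $f^\pm$ of $U$, with $0\leq f^-\leq\one_{U>\delta}\leq f^+\leq1$, which agree outside $\{|U-\delta|\leq e^{-\beta}\}$ and satisfy $|\na f^\pm|\leq Ce^\beta$. By the Morse lemma, this set has volume $O(e^{-\beta/2})$ in $\R^d$. Hence $\int(f^+-f^-)\rho_t\leq Ce^{-(\delta+1/2)\beta}$, whereas $\int_{\{U>\delta\}}\rho_t=e^{-\delta\beta+o(\beta)}$. The equivalent follows from Proposition \ref{PropForget}, applied to $f^\pm$, and from Lemma \ref{LemMoments}.
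\end{proof}

From now on Assumption \ref{HypoFriction} holds, and $r,\eta$ are as in Section \ref{SecTransitions}. Starting from a large $t_0$, we define times $t_n\to\infty$, and write $\beta_n=\beta_{t_n}$. Let $t_n^*$ be the largest $t$ such that
\[\beta_t-\beta_n\leq e^{-\eta\beta_n}\qquad\text{and}\qquad k_{t_n}(t-t_n)\leq e^{-\eta\beta_n}.\]
Set
\[t_{n+1}=\max(t_n^*,\ t_n+e^{\eta\beta_n}),\qquad\kappa_n=k_{t_n}(t_{n+1}-t_n),\qquad\er_n=e^{-4\eta\beta_n/3}.\]
If $t_{n+1}=t_n^*$, the step $[t_n,t_{n+1}]$ is a window to which Proposition \ref{PropTransition} applies. Otherwise we call the step \emph{fast}. A fast step has $\kappa_n\leq\er_n$. It can only occur in the standard case, since otherwise $(S_E)$ holds with $E>2\eta$.

For each $n$, either $\kappa_n=e^{-\eta\beta_n}$ or $\beta_{n+1}-\beta_n\geq e^{-\eta\beta_n}$. At most $Ce^{\eta N}$ indices of the second kind have $\beta_n\in[N,N+1)$. Moreover $k_\tau=(1+o(1))k$ on a window, and $k_\tau$ is non-increasing in the standard case. Therefore
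\begin{equation}\label{EqSum}
\er_n=o(\kappa_n)+\mathfrak s_n\quad\text{with }\sum_n\mathfrak s_n<\infty,\qquad\sum_{l<n}\kappa_l=(1+o(1))\int_0^{t_n}k+O(1).
\end{equation}

\begin{lem}\label{LemSteps}
If $\eta$ is small enough, depending on $r$, the following holds for every step, uniformly in $z\in K_i$, where $i$ is a trap or $0$.
\begin{enumerate}[(i)]
\item With $\Pb_{t_n,z}$-probability $1-O(\er_n)$, $Z_{t_{n+1}}$ lies in a core $K_j$ with $u_j\leq u_i$.
\item If $i,j$ are traps of the same level, $\Pb_{t_n,z}(Z_{t_{n+1}}\in K_j)=\one_{i=j}+\kappa_nQ_{ij}+o(\kappa_n)+O(\er_n)$.
\item Uniformly in $t\in[t_n,t_{n+1}]$, $\Pb_{t_n,z}(u_i\leq U(X_t)\leq u_i+2r)\to1$ as $n\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that the step is not fast. Then (i) and (ii) are Lemma \ref{LemCores}(ii) and Proposition \ref{PropTransition}. The upper bound in (iii) follows from \eqref{EqEnd}. For the lower bound it suffices that $Z_t\in W_i$ when $i$ is a trap. This follows from \eqref{EqPath} if $t-t_n<e^{\eta\beta_n}$, and from Proposition \ref{PropTransition} otherwise.

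For a fast step, the drift does not depend on time. By LaSalle's principle, $H$ decreases to $u_i$ along each trajectory of the noiseless flow started in $\overline{K_i}$. By compactness there is $T_0$ after which this flow maps $\overline{K_i}$ into $K_i\cap\{H<u_i+r/2\}$. Cut the step into $O(e^{\eta\beta_n})$ pieces of length between $T_0$ and $2T_0$. The noise coefficient is at most $\sqrt{2\gamma/\beta_n}$. By Gronwall's lemma and the Gaussian maximal inequality, a process which begins a piece in $K_i$ stays in $\{H<u_i+2r\}$ and ends the piece in $K_i$, except with probability $Ce^{-c\beta_n}$. Here $c>0$ does not depend on $\eta$. If $\eta\leq c/3$, the total error is $O(\er_n)$. Since $\kappa_n\leq\er_n$, the three claims follow.
\end{proof}

\begin{lem}\label{LemTrapped}
For $\delta<u_*$ and $\alpha>0$, we have $p_t(\delta)\geq c\exp\big(-(1+\alpha)\Lambda\int_0^tk\big)$ for large $t$.
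\end{lem}

\begin{proof}
Choose a level $u$ with $\Lambda_u=\Lambda$. By the Perron--Frobenius theorem, $Q\psi=-\Lambda\psi$ for some non-zero $\psi\geq0$. Let $y_n=\sum_i\psi_i\,\Pb(Z_{t_n}\in K_i)$, which is positive by \eqref{EqPositive}. Apply Lemma \ref{LemSteps}(ii) to the traps $i$ with $\psi_i>0$. With \eqref{EqSum}, this gives
\[y_{n+1}\geq\big(1-(\Lambda+o(1))\kappa_n-C\mathfrak s_n\big)y_n .\]
Hence $y_n\geq c\exp(-(1+\alpha)\Lambda\int_0^{t_n}k)$. By Lemma \ref{LemSteps}(iii), $p_t(\delta)\geq cy_n$ for $t\in[t_n,t_{n+1}]$.
\end{proof}

\begin{lem}\label{LemLyapunov}
Let $0<\Lambda'<\Lambda$. There is a function $\Psi$, equal to a positive constant on the core of each trap and to $0$ elsewhere, such that for large $n$ and all $z\in K$,
\[P_{t_n,t_{n+1}}\Psi(z)\leq(1-\Lambda'\kappa_n)\Psi(z)+C\er_n .\]
\end{lem}

\begin{proof}
For each level $u$, the vector $\psi^u=\int_0^\infty e^{y(Q+\Lambda')}\one\,\dd y$ has positive entries and satisfies $Q\psi^u=-\Lambda'\psi^u-\one$. Set $\Psi=A_u\psi_i^u$ on the core of each trap $i$ of level $u$, with $A_u>0$ to be chosen. On $K_0$ the claim is Lemma \ref{LemSteps}(i).

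From a trap $i$ of level $u$, a core of lower level is reached with probability at most $(|Q_{ii}|+1)\kappa_n+C\er_n$. By Lemma \ref{LemSteps}(i) and (ii), for $z\in K_i$,
\[P_{t_n,t_{n+1}}\Psi(z)\leq(1-\Lambda'\kappa_n)\Psi(z)-\frac{A_u}2\kappa_n+(|Q_{ii}|+1)\kappa_n\max_{u'<u}A_{u'}\|\psi^{u'}\|_\infty+C\er_n .\]
Choose the $A_u$ in increasing order of $u$, each large enough for the second term to absorb the third.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmCriterion}]
The case of a finite integral is Lemma \ref{LemTrapped}. Suppose that the integral is infinite, so that $\sum\kappa_n=\infty$. With $\Psi$ from Lemma \ref{LemLyapunov}, let $\overline\Psi=\Psi+2\|\Psi\|_\infty\one_{K^c}$ and $\bar y_n=\E\overline\Psi(Z_{t_n})$. We claim that
\begin{equation}\label{EqRec}
\bar y_{n+1}\leq(1-\Lambda'\kappa_n)\bar y_n+C\er_n .
\end{equation}
Condition on $Z_{t_n}=z$. For $z\in K$, use Lemmas \ref{LemLyapunov} and \ref{LemSteps}(i). For $z\notin K$, $\overline\Psi(z)$ is the maximum of $\overline\Psi$. If the step is shorter than $T=e^{(E_*-r_0/2)\beta_n}$, then $\kappa_n\leq\er_n$ and the required bound is trivial. Otherwise the step is a window. By Lemma \ref{LemCores}(i), $\overline\Psi(Z_{t_{n+1}})\leq\overline\Psi(z)/2$ outside two events. The first has conditional probability at most $\er_n$. The second is $\{Z_{t_{n+1}-T}\notin\Omega_{t_{n+1}-T}\}$, whose unconditional probability is negligible by Lemma \ref{LemMoments}. This proves \eqref{EqRec}.

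By \eqref{EqSum}, \eqref{EqRec} and $\sum\kappa_n=\infty$, we have $\bar y_n\to0$. Thus $\Pb(Z_{t_n}\in K_0)\to1$. By Lemma \ref{LemSteps}(iii), $p_t(2r)\to0$, and $r$ is arbitrarily small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmCritical}]
The upper bound on $-\ln p_t(\delta)$ is given by Lemmas \ref{LemLower} and \ref{LemTrapped}. We prove the lower bound with $1-3\alpha$ in place of $1-\alpha$, for $\alpha<1/3$. Take $r\leq\alpha\delta$, $\eta\leq\alpha r/12$ and $\Lambda'=(1-\alpha)\Lambda$. Let $\delta'=(1-\alpha)(\delta-r)$, so that $\delta'-3\eta\geq(1-3\alpha)\delta$. By $(S_E)$ with $E=E_*-r_0/4$, every step is a window of length at least $T$.

With $M$ from Corollary \ref{CorWeight} and $\Psi$ from Lemma \ref{LemLyapunov}, set
\[x_n=\E\big(M_{t_n}\one_{Z_{t_n}\notin K}\big),\qquad y_n=\E\Psi(Z_{t_n}).\]
When $Z_{t_n}\in K_0$ we have $M_{t_n}\leq e^{-\delta'\beta_n}$, so $\E M_{t_n}\leq x_n+Cy_n+e^{-\delta'\beta_n}$. Lemma \ref{LemCores}(i), Corollary \ref{CorWeight} and Lemma \ref{LemMoments} give
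\[x_{n+1}\leq e^{-3\eta\beta_n}(x_n+Cy_n)+e^{-\delta'\beta_n}.\]
Since $\delta<u_*$, we have $\Psi\leq C\one_{H\geq\delta}$. Use Lemma \ref{LemLyapunov} when $Z_{t_n}$ is in the core of a trap, and the first part of Corollary \ref{CorWeight} otherwise. This gives
\[y_{n+1}\leq(1-\Lambda'\kappa_n+C\er_n)y_n+e^{o(\beta_n)}(x_n+e^{-\delta'\beta_n}).\]
Therefore $\mathcal V_n=y_n+e^{\eta\beta_n}x_n$ satisfies
\[\mathcal V_{n+1}\leq(1-\Lambda'\kappa_n+C\er_n)\mathcal V_n+Ce^{-(\delta'-\eta)\beta_n}.\]
Let $R(t)=\int_0^t\min(\delta\beta',\Lambda k)$. We have $R(t_{n+1})-R(t_n)\leq(\Lambda+o(1))\kappa_n$ and $R(t_{n+1})\leq\delta\beta_n+C$. So $\mathcal W_n=e^{(1-3\alpha)R(t_n)}\mathcal V_n$ satisfies, for large $n$,
\[\mathcal W_{n+1}\leq(1-\alpha\Lambda\kappa_n+C\er_n)\mathcal W_n+C\er_n .\]
By \eqref{EqSum}, $\max(\mathcal W_{n+1},1)\leq(1+C\mathfrak s_n)\max(\mathcal W_n,1)$ for large $n$. Hence $\mathcal W_n$ is bounded. For $t\in[t_n,t_{n+1}]$, the first part of Corollary \ref{CorWeight} now yields
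\[p_t(\delta)\leq Cy_n+e^{o(\beta_n)}(x_n+e^{-\delta'\beta_n})\leq Ce^{-(1-3\alpha)R(t)},\]
which is the required bound.

Finally, if $k_t/\beta_t'$ has a limit, then $\min(\delta\beta_t',\Lambda k_t)$ is equivalent either to $\delta\beta_t'$ or to $\Lambda k_t$. When $\int_0^\infty k=\infty$, both have an infinite integral, so $R(t)\sim\min(\delta\beta_t,\Lambda\int_0^tk)$. This gives the last assertion.
\end{proof}

\end{document}
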